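\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Classification of global solutions to the semilinear wave equation
in three dimensions without decay or sign conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
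\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
We determine the solutions of
\[
\pa_t^2u(x,t)-\Delta u(x,t)=|u(x,t)|^p,\qquad (x,t)\in\R^3\times(0,\infty),
\]
whose local $L^q$-norms grow at most polynomially for some $q>p$.
If $1<p\le2$, then the only such solutions are $0$ and the decreasing solutions
$\kappa(t+T)^{-2/(p-1)}$ of the ordinary differential equation $u''=u^p$.
This fails for every $p>2$.
Consequently, among all initial data with polynomially growing local energy,
only zero and one explicit curve of constants produce global solutions.
No condition on the support, decay, sign or size of the data is imposed.
For solutions bounded by $Ct^{-2/(p-1)}$ the same classification holds exactly when $p<3$.
This is a hyperbolic counterpart of the Liouville theorem of Merle--Zaag \cite{MZ98}
for the heat equation.}
\end{quote}

\section{Introduction}

We study real-valued solutions of the semilinear wave equation
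\begin{equation}\label{nlw}
\Box u(x,t):=\pa_t^2u(x,t)-\Delta u(x,t)=|u(x,t)|^p,
\qquad (x,t)\in\HH:=\R^3\times(0,\infty),
\end{equation}
where $p>1$. Throughout the paper we write
\[
a=\frac{2}{p-1},\qquad \kappa=\big(a(a+1)\big)^{\frac1{p-1}}.
\]
The equation has the spatially constant global solutions
\begin{equation}\label{ode}
u\equiv0\qquad\text{and}\qquad u(x,t)=\kappa(t+T)^{-a}\quad(T\ge0).
\end{equation}
Our question is whether there are any others when $p$ is small.

For compactly supported data the answer goes back to John \cite{John79}.
He showed that no nontrivial solution is global if $p<1+\sqrt2$,
and that small solutions are global if $p>1+\sqrt2$.
Blowup at $p=1+\sqrt2$ is due to Schaeffer \cite{Schaeffer85}.
In $\R^N$, Kato \cite{Kato80} proved blowup for $p\le\frac{N+1}{N-1}$
under a condition on the means of the data.
The exact threshold for compactly supported data is the Strauss exponent;
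see Yordanov--Zhang \cite{YZ06}, Ikeda--Sobajima--Wakasa \cite{ISW19}
and the references given there.

For data without compact support, the known blowup criteria involve a sign or a size condition.
Asakura \cite{Asakura86} treated positive, slowly decaying data.
Pohozaev--V\'eron \cite{PV00} and Mitidieri--Pohozaev \cite{MP01} removed the support condition
from Kato's theorem, but they require a sign for the mean of the initial velocity.
The solutions \eqref{ode} show that such conditions cannot simply be deleted.
For the related equation $\Box u=(\pa_tu)^2$, giving up compact support
produces many future global solutions (see Bernhardt--Schlue--Yu \cite{BSY24}).

After reversal of time, \eqref{nlw} is a problem about ancient solutions.
For the subcritical semilinear heat equation, Merle--Zaag \cite{MZ98} proved that
nonnegative ancient solutions bounded by the ODE rate do not depend on $x$.
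For the focusing wave equation they proved a Liouville theorem in one space dimension \cite{MZ08},
assuming a uniform energy bound in similarity variables.
In higher dimensions they proved a rigidity theorem for solutions which stay close to
the explicit self-similar ones \cite{MZ15}.
As far as we know, the global solutions of \eqref{nlw} have not been classified for any $p$,
even for smooth bounded data and the quadratic nonlinearity.

The aim of this paper is to give this classification for $1<p\le2$.
We prove that \eqref{ode} is the complete list of solutions whose local $L^q$-norms
grow polynomially for some $q>p$, and that the range of $p$ is optimal
(Theorem \ref{main1} and Corollary \ref{cauchy}).
The proof has two parts.
We first derive the bound $0\le u\le Ct^{-a}$, although the wave equation has no smoothing effect.
The critical case $p=2$ of this step rests on a logarithmic gain (Lemma \ref{key}).
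We then classify the solutions satisfying this bound for all $p<3$ (Theorem \ref{main2}).

The plan of the paper is as follows.
Section 2 collects what the test function method gives directly:
a universal $L^p$-bound and an integral equation from $t=\infty$.
Section 3 contains the linear estimates, the key lemma for $p=2$,
and three facts about solutions with the ODE decay rate.
The main results are stated and proved in Section 4.

\section{Test function method for global solutions}

Points of $\R^4$ are written $X=(x,t)$, $Y=(y,s)$, $Z=(z,\sigma)$.
We put $B_R=\{x\in\R^3\;;\;|x|<R\}$ and $p'=p/(p-1)$.

\begin{definition}
A \emph{global solution} is a function $u\in L^p_{\rm loc}(\HH)$ satisfying \eqref{nlw}
in the sense of distributions.
It is \emph{tempered} if there are $q>p$ and $m\ge0$ such that
\begin{equation}\label{tempered}
\sup_{R\ge1}R^{-m}\|u\|_{L^q(B_R\times(t_0,R))}<\infty\qquad\text{for every }t_0\in(0,1).
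\end{equation}
\end{definition}

The \emph{rescalings} of $u$ are the functions $R^au(x_0+Rx,Rt)$ with $R>0$ and $x_0\in\R^3$.
They are global solutions, and they inherit \eqref{tempered} with the same $q$ and $m$.
We begin with the standard test function estimate (see \cite{MP01}, and \cite{IS19}
for cut-off functions of this form).

\begin{lemma}\label{capacity}
For every compact set $K\subset\HH$ there is $C=C(K,p)$ such that every global solution
satisfies $\int_K|u|^p\,dX\le C$.
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(\HH)$ with $0\le\zeta\le1$ and $\zeta=1$ on $K$, and put $\psi=\zeta^{2p'}$.
Then $|\Box\psi|\le C\psi^{1/p}$. Hence
$\int|u|^p\psi=\int u\,\Box\psi\le C(\int|u|^p\psi)^{1/p}$.
\end{proof}

Let $E$ be the advanced solution operator of $\Box$,
\[
EF(x,t)=\frac1{4\pi}\int_0^\infty\!\!\int_{S^2}rF(x+r\omega,t+r)\,d\omega\,dr .
\]
Its adjoint $E^*$ is the retarded solution operator. Both preserve positivity, and
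\begin{equation}\label{power}
E(t^{-\beta-2})=\frac{t^{-\beta}}{\beta(\beta+1)}\qquad(\beta>0).
\end{equation}
A \emph{forward cone} is a set $\{|x-x_0|<t-t_0\}$.
An open set $\Omega\subset\HH$ is a \emph{future set} if it contains
the closed forward cone of each of its points.

\begin{proposition}\label{repr}
\begin{itemize}
\item[\bf (i)] If $1<p<1+\sqrt2$, then every global solution satisfies $u=E(|u|^p)$.
In particular $u\ge0$.
\item[\bf (ii)] Let $\Box w=F$ in a future set $\Omega$, where $|w|\le Ct^{-\beta}$
and $|F|\le Ct^{-\beta-2}$ for some $\beta>1$. Then $w=EF$ in $\Omega$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (i) put $\Omega=\HH$, $w=u$ and $F=|u|^p$.
Let $0\le f\in C_c^\infty(\Omega)$ and $\phi=E^*f\ge0$.
By Kirchhoff's formula, $\phi$ is supported in $\Omega\cap\{||x|-t|\le C\}$
and $|\phi|+|\pa_t\phi|\le C/t$.
Take a smooth nonincreasing $\eta$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$.
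Testing the equation with $\eta(t/R)\phi$ gives, for large $R$,
\[
\left|\int F\eta(t/R)\phi\,dX-\int wf\,dX\right|\le\frac{C}{R^2}\int_{\Sigma_R}|w|\,dX,
\qquad \Sigma_R={\rm supp}\,\phi\cap\{R\le t\le2R\}.
\]
We have $|\Sigma_R|\le CR^3$. In case (ii) the right-hand side is $O(R^{1-\beta})$.
In case (i), Lemma \ref{capacity} and scaling give $\int_{\Sigma_R}|u|^p\le CR^{2-a}$.
So the right-hand side is $O(R^{1-(1+a)/p})$, and $p<1+a$ because $(p-1)^2<2$.
Letting $R\to\infty$, we obtain $\int(EF)f=\int wf$ in both cases.
\end{proof}

\begin{remark}
Free waves multiplied by a cut-off in time are used in \cite{ISW19}
to bound $\int|u|^p$ from below for compactly supported solutions.
Here the same computation shows that a global solution radiates nothing to infinity.
\end{remark}

\section{Preliminaries for the classification}

\subsection{The linear equation with a nonnegative source}

Let $0\le F\in L^1(\R^4)$ have bounded support. We set
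\[
U_F(Y)=\int_{|s-\sigma|<|y-z|}\frac{F(Z)}{|y-z|}\,dZ,\qquad
I(F)=\int U_F(Y)F(Y)\,dY .
\]
Note that $U_F(Y)\le\sqrt2\int|Y-Z|^{-1}F(Z)\,dZ$.

\begin{lemma}\label{means}
For all $Y\in\R^4$, $r>0$ and $t\in\R$,
\begin{gather}
\label{mean}
r\int_{S^2}EF(y+r\omega,s-r)\,d\omega\le\tfrac12U_F(Y),
\\
\label{L2}
8\pi\|EF(t)\|_{L^2}^2
=\iint_{|s-\sigma|<|y-z|<s+\sigma-2t}\frac{F(Y)F(Z)}{|y-z|}\,dY\,dZ\le I(F).
\end{gather}
\end{lemma}

\begin{proof}
If $\omega$ and $\omega'$ are independent and uniformly distributed on $S^2$,
then $z=y+r\omega+r'\omega'$ has the density $(8\pi rr'|y-z|)^{-1}$
on $\{|r-r'|<|y-z|<r+r'\}$. With $r=s-t$ and $r'=\sigma-t$ this gives
\[
\frac{r}{4\pi}\int_{S^2}EF(y+r\omega,t)\,d\omega
=\frac1{8\pi}\int_{|s-\sigma|<|y-z|<s+\sigma-2t}\frac{F(Z)}{|y-z|}\,dZ,
\]
which implies \eqref{mean}. Multiplying by $F(Y)$ and integrating over $\{s>t\}$ gives \eqref{L2}.
\end{proof}

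For $0\le\gamma<1$ we use the spaces
\[
\cX_\gamma=L_t^{2/\gamma}L_x^{2/(1-\gamma)},\qquad
\cY_\gamma=L_t^{2/(1+\gamma)}L_x^{2/(2-\gamma)} .
\]
Thus $\cX_0=L^\infty_tL^2_x$, $\cX_{1/2}=L^4$ and $\cY_{1/2}=L^{4/3}$.
Moreover $\|f(\cdot/R)\|_{\cX_\gamma}=R^{3/2-\gamma}\|f\|_{\cX_\gamma}$.
The Strichartz estimates (\cite{LS95}, \cite[Corollary 1.3]{KT98})
and H\"older's inequality give
\begin{equation}\label{str}
\|EF\|_{\cX_\gamma}\le C_\gamma\|F\|_{\cY_\gamma},\qquad
\|Vf\|_{\cY_\gamma}\le\|V\|_{L^2(\R^4)}\|f\|_{\cX_\gamma}\qquad(0<\gamma<1).
\end{equation}

\subsection{Key lemma for the critical case}

When $p=2$, the solution acts as a potential in $L^2(\R^4)$.
For such potentials \eqref{str} provides no small constant.
The next lemma produces one at high frequencies.
Let $S_h$ be convolution in $x$ with a standard mollifier supported in $B_h$.

\begin{lemma}\label{key}
Let $D\subset\R^4$ be bounded, $A>0$ and $0<\gamma<1/2$.
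There is a function $\ep(h)$, depending only on $D$, $A$ and $\gamma$,
with $\ep(h)\to0$ as $h\to0$, which has the following property.
If $V\ge0$ vanishes outside $D$ and $\|V\|_{\cX_0}+I(V^2)\le A$, then the operator
$T_hf=V(1-S_h)E(Vf)$ satisfies
\[
\|T_hf\|_{\cY_\gamma}\le\ep(h)\|f\|_{\cX_\gamma}.
\]
\end{lemma}

\begin{proof}
The constants below depend only on $D$, $A$ and $\gamma$.
Put $F=V^2$ and $\mathcal N_\delta=\{||x|-|t||\le\delta\}$.

\emph{Step 1.} We show that
\begin{equation}\label{nullpairs}
\iint_{Y-Z\in\mathcal N_\delta}F(Y)F(Z)\,dY\,dZ\le\frac{C}{\log(1/\delta)}
\qquad(0<\delta\le1/2).
\end{equation}
By monotone convergence we may assume that $F$ is bounded. In the sense of distributions,
\[
k(x,t):=\frac1{2\pi}\int_{\R^3}e^{i(x\cdot\xi+t|\xi|)}\frac{d\xi}{|\xi|^2}
=\frac1{|x|}\left(\pi\mathbf 1_{\{|t|<|x|\}}+i\log\left|\frac{t+|x|}{t-|x|}\right|\right).
\]
Thus $k$ is locally integrable and positive definite.
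Its imaginary part is odd, so its quadratic form at a bounded function $G\ge0$
with bounded support is $\pi I(G)$.
Apply the Cauchy--Schwarz inequality for this form to
$F\mathbf 1_{\{t<\tau\}}$ and $F\mathbf 1_{\{t>\tau\}}$, and take the imaginary part.
This gives
\[
\iint_{s<\tau<\sigma}\frac1{|y-z|}
\log\left|\frac{\sigma-s+|y-z|}{\sigma-s-|y-z|}\right|F(Y)F(Z)\,dY\,dZ\le\pi I(F).
\]
Integration in $\tau$ over a bounded interval containing the times in $D$ yields
\[
\iint_{s<\sigma}\frac{\sigma-s}{|y-z|}
\log\left|\frac{\sigma-s+|y-z|}{\sigma-s-|y-z|}\right|F(Y)F(Z)\,dY\,dZ\le C .
\]
The kernel is nonnegative. It is at least $\frac14\log(1/\delta)$
if $Y-Z\in\mathcal N_\delta$ and $\sigma-s\ge\sqrt\delta$.
The pairs with $|s-\sigma|<\sqrt\delta$ contribute at most $C\sqrt\delta$ to \eqref{nullpairs},
because $\|V\|_{\cX_0}\le A$. This proves \eqref{nullpairs}.

\emph{Step 2.} We use analytic interpolation as in Strichartz \cite{Strichartz77}.
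Let $E^\zeta$ be convolution with the Riesz distribution \cite{Riesz49}
\[
R^\zeta(x,t)=\frac{(t^2-|x|^2)_+^{\zeta-2}\,\mathbf 1_{\{t<0\}}}
{2^{2\zeta-1}\pi\,\Gamma(\zeta)\Gamma(\zeta-1)} .
\]
This family is entire in $\zeta$, and $E^1=E$.
The Fourier transform of $e^tR^\zeta$ is $((1-i\tau)^2+|\xi|^2)^{-\zeta}$,
whose modulus is at most $e^{\pi|{\rm Im}\,\zeta|}$ for ${\rm Re}\,\zeta\ge0$.
For such $\zeta$ the operator $(1-S_h)E^\zeta$ therefore has norm at most
$Ce^{\pi|{\rm Im}\,\zeta|}$ on $L^2(D)$.
On the line ${\rm Re}\,\zeta=2$ we have $|R^\zeta|\le Ce^{\pi|{\rm Im}\,\zeta|}$,
and $|\nabla_xR^\zeta|\le C\delta^{-1}e^{4|{\rm Im}\,\zeta|}$ outside $\mathcal N_{\delta/2}$.
Taking $\delta=\sqrt h$, we get
\begin{equation}\label{kernel}
|(1-S_h)R^\zeta|\le Ce^{4|{\rm Im}\,\zeta|}\big(\mathbf 1_{\mathcal N_{\sqrt h}}+\sqrt h\big)
\qquad({\rm Re}\,\zeta=2,\ 0<h\le1/4).
\end{equation}

Let $f,g$ be simple functions with $\|f\|_{L^4}=\|g\|_{L^4}=1$,
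and let $W$ be a simple function with $0\le W\le V$. Consider
\[
\Phi(\zeta)=e^{(\zeta-1)^2}\int W^\zeta|g|^{2-\zeta}(\sgn g)\,
(1-S_h)E^\zeta\big(W^\zeta|f|^{2-\zeta}\sgn f\big)\,dX ,
\]
where powers of $0$ are taken to be $0$.
It is bounded and analytic in the strip $0\le{\rm Re}\,\zeta\le2$.
On ${\rm Re}\,\zeta=0$ the $L^2$-bound gives $|\Phi|\le C$.
On ${\rm Re}\,\zeta=2$, \eqref{nullpairs} and \eqref{kernel} give $|\Phi|\le C/\log(1/h)$.
We apply the three lines theorem at $\zeta=1$ and let $W\uparrow V$, using \eqref{str}.
The result is
\[
\|T_h\|_{\cX_{1/2}\to\cY_{1/2}}\le C(\log(1/h))^{-1/2}.
\]
By \eqref{str} we also have $\|T_h\|_{\cX_{\gamma/2}\to\cY_{\gamma/2}}\le C$.
The Riesz--Thorin theorem for mixed norms \cite{BP61} completes the proof.
\end{proof}

\subsection{Solutions with the ODE decay rate}

In this subsection $1<p<3$, that is, $a>1$. We write $u_j(X)=2^{ja}u(2^jX)$
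and $\pa=(\pa_t,\nabla)$.

Let $u\ge0$ satisfy $u=E(u^p)$. Let $K\ge1$, let $\chi\in C_c^\infty(\R^3)$ equal $1$ on $B_K$,
and put $G_j=\chi(x/t)u_j^p\mathbf 1_{\{1\le t<2\}}$.
Then $u(X)=\sum_{j\ge0}2^{-ja}EG_j(2^{-j}X)$ for $t\ge1$ and $|x|\le Kt$.
The energy inequality and $\sum_j2^{j(1/2-a)}<\infty$ give, for every real $l\ge0$,
\begin{equation}\label{sobolev}
\sup_{1\le t\le2}\|\pa u(t)\|_{H^l(B_{Kt})}
\le C\sup_{j\ge0}\int_1^2\|\chi(\cdot/t)u_j(t)^p\|_{H^l}\,dt .
\end{equation}

\begin{lemma}\label{regular}
Let $u$ be a global solution with $|u|\le Ct^{-a}$.
\begin{itemize}
\item[\bf (i)] We have $u=E(u^p)\ge0$. For the rescalings $v$ of $u$, the triples
$(v,\pa_tv,\pa_t^2v)$ are uniformly bounded in $L^\infty_t(H^2\times H^1\times L^2)$,
locally in $\HH$. In particular the rescalings are locally equicontinuous.
\item[\bf (ii)] Suppose that $u\ge ct^{-a}$ on $\{t\ge t_1,\ |x|\le Kt\}$ for some $c,t_1>0$ and $K>1$.
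Then $u$ is smooth near $\{t>t_1,\ |x|\le t\}$, and
$|\pa^\alpha u|\le C_\alpha t^{-a-|\alpha|}$ on this set for every $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Use Proposition \ref{repr} (ii). Then apply \eqref{sobolev} to all rescalings,
first with $l=0$ and then with $l=1$. The equation controls $\pa_t^2v$.
Equicontinuity follows from the resulting bound in $W^{1,6}_{\rm loc}(\HH)$.

(ii) The nonlinearity is smooth on $(0,\infty)$.
Apply \eqref{sobolev} to $R^au(R\,\cdot)$, $R\ge t_1$, with $l=2,3,\dots$ in turn,
using apertures which decrease from $K$ to $(1+K)/2$.
Higher time derivatives are obtained from the equation.
\end{proof}

\begin{lemma}\label{uc}
Let $\Omega$ be a forward cone with vertex in $\HH$.
Let $v_1,v_2$ be continuous solutions of $\Box v=|v|^p$ in $\Omega$ with $|v_i|\le Ct^{-a}$.
If $v_1=v_2$ in some forward cone contained in $\Omega$, then $v_1=v_2$ in $\Omega$.
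\end{lemma}

\begin{proof}
Put $w=v_1-v_2$ and move the vertex of $\Omega$ to the origin.
Proposition \ref{repr} (ii) gives
\begin{equation}\label{volterra}
|w|\le CE\big((1+t)^{-2}|w|\big)\quad\text{in }\Omega .
\end{equation}
By assumption $w$ vanishes outside a shell $\Sigma=\{0<t-|x|\le L\}$.
Let $(x,t)\in\Sigma$ with $t\ge2L$, and let $\theta$ be the angle between $x$ and $\omega\in S^2$.
If $(x+r\omega,t+r)\in\Sigma$, then
\[
(t+r)^2-2L(t+r)\le|x+r\omega|^2\le(t+r)^2-rt(1-\cos\theta).
\]
Such $\omega$ fill at most the fraction $L(t+r)/(rt)$ of $S^2$.
For $t_1\ge2L$ let $\mu$ be the supremum of $t^a|w|$ over $\Omega\cap\{t\ge t_1\}$.
Then \eqref{volterra} gives
\[
|w(x,t)|\le\frac{CL\mu}{t}\int_0^\infty(t+r)^{-1-a}\,dr\le CL\mu\,t^{-1-a}\qquad(t\ge t_1).
\]
Hence $\mu\le CL\mu/t_1$, and $\mu=0$ for large $t_1$.
Gronwall's lemma, applied to \eqref{volterra} backwards in time, gives $w=0$ for $t\le t_1$ as well.
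\end{proof}

In the similarity variables $w(y,\tau)=t^au(ty,t)$, $\tau=\log t$,
a nonnegative solution of \eqref{nlw} satisfies
\begin{equation}\label{similarity}
w_{\tau\tau}-2y\cdot\nabla w_\tau-(2a+1)w_\tau=\cL w-a(a+1)w+w^p .
\end{equation}
Here, with $d=2a+2$, $\mathsf A={\rm Id}-y\otimes y$ and $\varrho=(1-|y|^2)^{a-1}$,
\[
\cL w=\tr(\mathsf A\nabla^2w)-d\,y\cdot\nabla w
=\varrho^{-1}{\rm div}(\varrho\mathsf A\nabla w)\qquad(y\in B_1).
\]
We write $\Gamma(f,g)=\mathsf A\nabla f\cdot\nabla g$ and $\Gamma(f)=\Gamma(f,f)$.

\begin{lemma}\label{profile}
Let $W\in C^\infty(\overline{B_1})$ be positive and satisfy $\cL W-a(a+1)W+W^p=0$.
Then $W=\kappa(\ell_0+\ell\cdot y)^{-a}$ for some $\ell\in\R^3$, where $\ell_0=\sqrt{1+|\ell|^2}$.
\end{lemma}

\begin{proof}
The function $f=(W/\kappa)^{-1/a}$ satisfies
\begin{equation}\label{feq}
f\cL f=\tfrac d2\big(\Gamma(f)-f^2+1\big).
\end{equation}
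Put $\Lambda=y\cdot\nabla$. Then $\Gamma(f)=|\nabla f|^2-(\Lambda f)^2$,
$\pa_i\cL=(\cL-2\Lambda-d)\pa_i$ and $\Lambda\cL=\cL\Lambda-2\Delta$. These relations give
\[
\tfrac12\cL\Gamma(f)-\Gamma(f,\cL f)=\mathcal R+\tfrac1d(\cL f)^2+(d-1)\Gamma(f),
\]
where
\[
\mathcal R=\tr\big((\mathsf A\nabla^2f)^2\big)-\tfrac1d\big(\tr(\mathsf A\nabla^2f)\big)^2
\ge\big(1-\tfrac3d\big)\big|\mathsf A^{1/2}(\nabla^2f)\mathsf A^{1/2}\big|^2 .
\]
Let $P=\cL f+d\,f$. By \eqref{feq}, $fP=\frac d2(\Gamma(f)+f^2+1)$. Applying $\cL$, we find
$\cL(fP)=d\,\mathcal R+P\cL f+d\,\Gamma(f,P)$. This can be written as
\[
{\rm div}\big(\varrho f^{2-d}\mathsf A\nabla P\big)=d\,\varrho f^{1-d}\mathcal R .
\]
The integral of the left-hand side over $B_1$ is zero. Since $d>3$, we get $\nabla^2f=0$.
So $f=\ell_0+\ell\cdot y$, and \eqref{feq} at $y=0$ gives $\ell_0^2=1+|\ell|^2$.
\end{proof}

\begin{remark}
Formally, the equation for $W$ is the Yamabe equation on a sphere of dimension $d$,
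and the proof above is Obata's argument \cite{Obata71}.
The lemma can also be deduced from the uniqueness theorem of Mancini--Sandeep \cite{MS08}
on hyperbolic space.
\end{remark}

\section{Classification of global solutions}

We can now state the main results.

\begin{theorem}\label{main1}
If $1<p\le2$, then every tempered global solution of \eqref{nlw} is one of the functions \eqref{ode}.
If $p>2$, then there is a tempered global solution which is not of this form.
\end{theorem}

\begin{theorem}\label{main2}
Let $1<p<3$. Then every global solution of \eqref{nlw} with $|u|\le Ct^{-a}$
is one of the functions \eqref{ode}.
\end{theorem}

\begin{corollary}\label{cauchy}
Let $1<p\le2$. Let $(f,g)\in H^1_{\rm loc}(\R^3)\times L^2_{\rm loc}(\R^3)$, and assume that
$\|f\|_{H^1(B_R)}+\|g\|_{L^2(B_R)}$ grows at most polynomially in $R$.
Then \eqref{nlw} has a solution
$u\in C([0,\infty);H^1_{\rm loc})\cap C^1([0,\infty);L^2_{\rm loc})$
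with $(u,\pa_tu)|_{t=0}=(f,g)$ if and only if
\[
(f,g)\equiv(0,0)\qquad\text{or}\qquad
(f,g)\equiv(\kappa T^{-a},-a\kappa T^{-a-1})\ \text{ for some }T>0 .
\]
\end{corollary}

\begin{remark}
For $\Box u=u^2$ the nonzero exceptional data are the constants $(6T^{-2},-12T^{-3})$.
In particular, no nonzero data in $H^1\times L^2$ and no nonconstant periodic data
give a global solution.
\end{remark}

\begin{remark}
Theorem \ref{main2} fails for $p\ge3$, because the small global solutions of John \cite{John79}
satisfy $|u|\le C(1+t)^{-1}\le Ct^{-a}$.
The example for $p>2$ in Theorem \ref{main1} is singular along a light ray.
We do not know whether Corollary \ref{cauchy} remains true for $2<p\le1+\sqrt2$,
nor whether \eqref{tempered} can be omitted for $p\le2$.
\end{remark}

\subsection{Proof of Theorem \ref{main1}}

Let $p\le2$ and let $u$ satisfy \eqref{tempered}.
By Theorem \ref{main2}, which is proved independently in the next subsection,
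it is enough to show that $|u|\le Ct^{-a}$.
In Steps 1--3 the constants $C$ and $c$ depend only on $p$, $q$ and $m$.
Every estimate obtained for $u$ therefore holds for all its rescalings.

Put
\[
Q=\{1\le t<2,\ |x|\le t\},\qquad F_j=u_j^p\mathbf 1_Q,\qquad v_j=EF_j .
\]
By Lemma \ref{capacity} and Proposition \ref{repr} we have $\|F_j\|_{L^1}\le C$,
$0\le v_j\le u_j$ in $\HH$, and
\begin{equation}\label{sum}
u(X)=\sum_{j\ge0}2^{-ja}v_j(2^{-j}X)\qquad(t\ge1,\ |x|\le t).
\end{equation}
For $t>0$ the function $v_j$ vanishes when $|x|>4$. So Lemma \ref{capacity} also gives
\begin{equation}\label{past}
\int_{1/4}^{1/2}\!\!\int_{\R^3}v_j^p\,dx\,dt\le C .
\end{equation}

\medskip
\emph{Step 1. If $p<2$, then $\|u\mathbf 1_Q\|_{\cX_0}\le C$.}

After increasing $m$ we may assume $q\le2$. By \eqref{tempered},
\[
M=\sup_{j\ge0}2^{-(m+a)j}\big(2+\|u_j\|_{L^q(Q)}\big)<\infty .
\]
For $u_j$ the corresponding quantity is at most $2^{(m+a)j}M$.

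Divide $\R^4$ into cubes $P$ of side $\delta\le1$, and let $m_P=\int_PF_j$.
In the slab $1/4<t<1/2$, the function $E(F_j\mathbf 1_P)$ has integral at least $m_P/8$
and support of measure at most $C\delta$.
Its $p$-th power thus has integral at least $c\,\delta^{1-p}m_P^p$.
Since $\sum_P(E(F_j\mathbf 1_P))^p\le v_j^p$, \eqref{past} gives
$\sum_Pm_P^p\le C\delta^{p-1}$. Consequently
\begin{equation}\label{onescale}
\int\left(\frac1\delta\int_{|Y-Z|<\delta}F_j(Z)\,dZ\right)^{p-1}F_j(Y)\,dY\le C
\qquad(0<\delta\le1).
\end{equation}

Let $B\subset\R^4$ be a ball of radius $\rho\le1$.
Fix $j$ and put $B'=2^{-j}(B\cap Q)$ and $\rho_j=2^{-j}\rho$.
We estimate $\int_{B'}v_j^p$. For an integer $n\ge1$, to be chosen below, let
\[
\mathcal G=\left\{Y\;;\;\int_{|Y-Z|<2^{-n}}\frac{F_j(Z)}{|Y-Z|}\,dZ\le1\right\},\qquad
F'=F_j\mathbf 1_{\mathcal G},\qquad F''=F_j-F' .
\]
Then $v_j^p=v_j^{p-1}EF'+v_j^{p-1}EF''$.

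For $Y\in\mathcal G$ we have
$U_{F_j}(Y)\le C+C\sum_{i=0}^n2^i\int_{|Y-Z|<2^{-i}}F_j(Z)\,dZ$.
Since $p-1<1$, \eqref{onescale} gives $\int U_{F_j}^{p-1}F'\le Cn$.
For fixed $Y$, the point $(y+r\omega,s-r)$ can lie in $B'$ only for $r$ in an interval
of length $2\rho_j$. For each such $r$, the admissible $\omega$ form a set of measure
at most $C\min\{1,\rho_j^2/r^2\}\le C\rho_j/r$. H\"older's inequality and \eqref{mean} give
\[
r\int_{S^2}(\mathbf 1_{B'}v_j^{p-1})(y+r\omega,s-r)\,d\omega
\le C\rho_j^{2-p}\,U_{F_j}(Y)^{p-1}.
\]
Therefore
\begin{equation}\label{good}
\int_{B'}v_j^{p-1}EF'\,dX=\int F'\,E^*(\mathbf 1_{B'}v_j^{p-1})\,dY\le Cn\rho_j^{3-p}.
\end{equation}

By Chebyshev's inequality the complement of $\mathcal G$ has measure at most $C2^{-3n}$.
Hence $\|F''\|_{L^1}\le C\|u_j\|_{L^q(Q)}^p2^{-3n(1-p/q)}$.
Also $\int_{B'}EF''\le2\|F''\|_{L^1}$, $EF''\le v_j$, and
$\|v_j\|_{L^q(B')}\le2^{ja}\|u\|_{L^q(Q)}$.
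With $\theta=(q-p)/(q-1)$, H\"older's inequality gives
\begin{equation}\label{bad}
\int_{B'}v_j^{p-1}EF''\le\left(\int_{B'}EF''\right)^{\theta}
\left(\int_{B'}v_j^q\right)^{1-\theta}\le C(2^jM)^C2^{-cn}.
\end{equation}
We can choose $n\le C\log(M/\rho_j)$ so that the right-hand side of \eqref{bad} is at most $\rho_j^2$.
Put $\beta=2-p/2$, so that $1<\beta<3-p$. Then \eqref{good} and \eqref{bad} give
$\int_{B'}v_j^p\le C\rho_j^\beta\log M$. By \eqref{sum} and Minkowski's inequality,
\[
\int_BF_0\,dX\le C\left(\sum_{j\ge0}\big(2^{j(2-a)}\rho_j^\beta\log M\big)^{1/p}\right)^p
\le C\rho^\beta\log M .
\]

Since $\beta>1$, it follows that $U_{F_0}\le C\log M$, and so $I(F_0)\le C\log M$.
The same estimate for $u_j$ reads $I(F_j)\le C(1+j)\log M$.
As $a>3/2$, \eqref{L2} and \eqref{sum} now give
\[
\|u\mathbf 1_Q\|_{\cX_0}\le C\sum_{j\ge0}2^{j(3/2-a)}I(F_j)^{1/2}\le C(\log M)^{1/2}.
\]
Applying this to $u_j$ and using $q\le2$, we get
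$\|u_j\|_{L^q(Q)}\le C((1+j)\log M)^{1/2}$.
Hence $M\le C(\log M)^{1/2}$. So $M\le C$, and the claim follows.

\medskip
\emph{Step 2. If $p=2$, then $\|u\mathbf 1_Q\|_{\cX_0}+\|u\mathbf 1_Q\|_{\cX_\gamma}\le C$
for some $\gamma=\gamma(q,m)\in(0,1/2)$.}

For an integer $J\ge0$ let $D=\{1\le t<2^{J+1},\ |x|\le t\}$ and $V=u\mathbf 1_D$.
If $t\le1/2$, then the integral in \eqref{L2} with $F=V^2$ contains all pairs
with $|s-\sigma|<|y-z|<1$. Thus
\[
I(V^2)\le8\pi\|E(V^2)(t)\|_{L^2}^2+\|V\|_{L^2}^4 .
\]
We average over $1/4<t<1/2$ and use $E(V^2)\le u$ and Lemma \ref{capacity}.
This gives $I(V^2)\le C_J$. The case $J=0$, applied to $u_j$, gives $I(F_j)\le C$.
Then \eqref{L2} and \eqref{sum} give $\|V\|_{\cX_0}\le C$.
So Lemma \ref{key} applies to $V$, with $A$ depending only on $J$.

Fix $\theta\in(0,1/4)$ with $2\theta(m+2)\le1/4$, and put $\gamma=4\theta(\frac12-\frac1q)$.
By \eqref{str} and H\"older's inequality,
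\[
\|v_j\|_{\cX_\gamma}\le C\|u_j\mathbf 1_Q\|_{L_t^{q/\theta}L_x^{4/(2-\gamma)}}^2
\le C\|u_j\mathbf 1_Q\|_{\cX_0}^{2-2\theta}\|u_j\|_{L^q(Q)}^{2\theta}.
\]
In view of \eqref{tempered}, this shows that
\[
M=\sup_{j\ge0}2^{-j/4}\|v_j\|_{\cX_\gamma}<\infty .
\]
The $j$-th term of \eqref{sum} has $\cX_\gamma$-norm at most $2^{-j/4}M$.
Hence $\|V\|_{\cX_\gamma}\le CM$, and the sum $w_J$ of the terms with $j>J$ satisfies
$\|w_J\|_{\cX_\gamma}\le C2^{-J/4}M$. On $Q$ we have $u=E(V^2)+w_J$, and therefore
\[
F_0=\mathbf 1_Q\big(V\,S_hE(V^2)+T_hV+Vw_J\big).
\]
Moreover $|S_hE(V^2)|\le C_Jh^{-3}$ on $Q$. By \eqref{str} and Lemma \ref{key},
\[
\|v_0\|_{\cX_\gamma}\le C_Jh^{-3}+C\big(\ep(h)+2^{-J/4}\big)M .
\]
We choose first $J$ and then $h$ so that this becomes $\|v_0\|_{\cX_\gamma}\le C+M/2$.
For $u_j$ it reads $\|v_j\|_{\cX_\gamma}\le C+2^{j/4}M/2$.
Thus $M\le C+M/2$. Since $M$ is finite, $M\le2C$, and the claim follows.

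\medskip
\emph{Step 3. The pointwise bound.}

Suppose that $\|u\mathbf 1_Q\|_{\cX_\gamma}\le C$, where $0\le\gamma<1/2$, and $\gamma>0$ if $p=2$.
Put $\gamma'=\min\{1/2,\,2-p+p\gamma\}$.
H\"older's inequality gives $\|F_j\|_{\cY_{\gamma'}}\le C$.
Then \eqref{str} and \eqref{sum} give $\|u\mathbf 1_Q\|_{\cX_{\gamma'}}\le C$.
Starting from Step 1 or Step 2, we reach $\gamma=1/2$ after finitely many iterations.
So the rescalings of $u$ are bounded in $L^4_{\rm loc}(\HH)$.

We now use \eqref{sobolev} three times. All bounds are local in $\HH$ and uniform over the rescalings.
Since $u^p\in L^2$, the case $l=0$ gives $u\in L^\infty_tH^1\subset L^\infty_tL^6$.
Then $u^p\in L^\infty_tW^{1,3/2}\subset L^\infty_tH^{1/2}$,
and the case $l=1/2$ gives $\nabla u\in L^\infty_tL^3$.
Then $u^p\in L^\infty_tH^1$, and the case $l=1$ gives $u\in L^\infty_tH^2\subset L^\infty$.
This means that $0\le u\le Ct^{-a}$ in $\HH$, as required.

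\medskip
\emph{Step 4. The example for $p>2$.}

Now $a<2$. Put $\lambda=|x|^2-t^2$ and $c_0=(a(2-a))^{1/(p-1)}$, and define
\[
u(x,t)=c_0\lambda^{-a/2}\,\mathbf 1_{\{x_1>t\}} .
\]
For $x_1>t>t_0$ we have $\lambda\ge2t_0(x_1-t)+x_2^2+x_3^2$.
So \eqref{tempered} holds with $m=4$ for every $q$ with $p<q<4/a=2(p-1)$,
and such $q$ exist because $p>2$.

Let $U_\ep=c_0(\lambda+\ep)^{-a/2}$. On the plane $x_1=t$ we have $(\pa_t+\pa_{x_1})U_\ep=0$.
Hence no measure appears on this plane, and in $\HH$
\[
\Box\big(U_\ep\mathbf 1_{\{x_1>t\}}\big)
=c_0(\lambda+\ep)^{-a/2-1}\left(a(2-a)+\frac{a(a+2)\ep}{\lambda+\ep}\right)\mathbf 1_{\{x_1>t\}} .
\]
Letting $\ep\to0$ and using dominated convergence, we obtain $\Box u=u^p$. \qed

\subsection{Proof of Theorem \ref{main2}}

By Lemma \ref{regular}, $u$ is continuous and nonnegative,
and the family $u^R=R^au(R\,\cdot)$ is precompact in $C_{\rm loc}(\HH)$.

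\medskip
\emph{Step 1. Every limit point $v$ of $u^R$ as $R\to\infty$ is $0$ or $\kappa t^{-a}$.}

We use the Lyapunov functional of Antonini--Merle \cite{AM01},
\[
\mathcal E(\tau)=\int_{B_1}\left(\frac12w_\tau^2+\frac12\Gamma(w)
+\frac{a(a+1)}2w^2-\frac{w^{p+1}}{p+1}\right)\varrho\,dy .
\]
Lemma \ref{regular} (i) shows that $\mathcal E$ is bounded.
It also allows us to multiply \eqref{similarity} by $w_\tau\varrho$ and integrate by parts,
which gives
\[
\mathcal E'(\tau)=2(a-1)\int_{B_1}\frac{w_\tau^2\,\varrho}{1-|y|^2}\,dy .
\]
Hence $\int_0^\infty\!\int_{B_1}w_\tau^2\varrho\,dy\,d\tau<\infty$.
It follows that $v=t^{-a}W(x/t)$ for $|x|\le t$, with $0\le W\in C(\overline{B_1})$.
The function $v$ is a global solution with $0\le v\le Ct^{-a}$,
so Lemma \ref{regular} applies to it.
If $W\equiv0$, then $v\equiv0$ by Lemma \ref{uc}.

Suppose that $W\not\equiv0$, and let $t>0$ and $|x|\le t$.
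Choose $y\in B_1$ with $W(y)>0$ and $y\ne x/t$.
The forward light cone of $(x,t)$ meets the ray $\{(sy,s)\;;\;s>t\}$.
Therefore $v(x,t)=E(v^p)(x,t)>0$, and $W>0$ on $\overline{B_1}$.
The rescalings of $v$ are equicontinuous, so $v\ge ct^{-a}$ on $\{|x|\le Kt\}$ for some $K>1$.
By Lemma \ref{regular} (ii), $W\in C^\infty(\overline{B_1})$. Lemma \ref{profile} gives
\[
v(x,t)=\kappa(\ell_0t+\ell\cdot x)^{-a}\qquad(|x|\le t).
\]
The right-hand side solves the equation wherever $\ell_0t+\ell\cdot x>0$.
By Lemma \ref{uc}, the identity holds in every forward cone with vertex in
$\{t>0,\ \ell_0t+\ell\cdot x>0\}$, and hence in this whole set.
Since $v\le Ct^{-a}$, we must have $\ell=0$.

\medskip
The map $R\mapsto u^R(0,1)$ is continuous.
By Step 1, either $u^R\to0$ or $u^R\to\kappa t^{-a}$, locally uniformly in $\HH$.
Let $\Omega=\{t>t_1,\ |x|<t\}$ with $t_1$ large.
In the first case $\mu=\sup_\Omega t^au<\kappa$.
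By \eqref{power} we have $\mu\le\kappa^{1-p}\mu^p$, so $\mu=0$,
and Lemma \ref{uc} gives $u\equiv0$. It remains to treat the second case.

\medskip
\emph{Step 2. If $u^R\to\kappa t^{-a}$, then $u^{-1/a}$ is affine in $\Omega$.}

By Lemma \ref{regular} (ii), the convergence holds with all derivatives on $\{1\le t\le2,\ |x|\le t\}$.
Let Greek indices run over $0,1,2,3$, with $\pa_0=\pa_t$,
and let $\langle\xi,\eta\rangle=\xi_0\eta_0-\sum_{i=1}^3\xi_i\eta_i$.
Put $b=(a+1)/a$ and
\[
\xi_\alpha=\frac{\pa_\alpha u}{u},\qquad
H_{\alpha\beta}=\pa_\alpha\pa_\beta u-b\,u\,\xi_\alpha\xi_\beta
=-a\,u^{b}\,\pa_\alpha\pa_\beta\big(u^{-1/a}\big).
\]
Let $H_\alpha$ be the $\alpha$-th row of $H$. From $\Box u=u^p$ we obtain
\begin{align*}
\Box\pa_\alpha\pa_\beta u&=pu^{p-1}\pa_\alpha\pa_\beta u+p(p-1)u^p\xi_\alpha\xi_\beta,
\\
\Box(u\xi_\alpha\xi_\beta)&=(2p-1)u^p\xi_\alpha\xi_\beta
+\frac2u\Big\langle H_\alpha+\frac ua\xi_\alpha\xi,\ H_\beta+\frac ua\xi_\beta\xi\Big\rangle .
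\end{align*}
We have $(p-1)(p-b)=2/a^2$ and $H_{00}-\sum_iH_{ii}=u^p-bu\langle\xi,\xi\rangle$.
Thus $H$ solves the homogeneous system
\begin{align*}
\Box H_{\alpha\beta}={}&pu^{p-1}H_{\alpha\beta}
+\frac2{a^2}\xi_\alpha\xi_\beta\Big(H_{00}-\sum_iH_{ii}\Big)
\\
&-\frac{2b}a\big(\xi_\alpha\langle H_\beta,\xi\rangle+\xi_\beta\langle H_\alpha,\xi\rangle\big)
-\frac{2b}u\langle H_\alpha,H_\beta\rangle .
\end{align*}
As $t\to\infty$ in $\Omega$, we have $t^2pu^{p-1}\to(a+1)(a+2)$, $t\xi\to(-a,0,0,0)$
and $t^2H/u\to0$, uniformly in $x$. Hence, for $1\le i,k\le3$,
\begin{align*}
t^2\Box H_{ik}&=(a+1)(a+2)H_{ik}+o(|H|),
\\
t^2\Box H_{0i}&=a(a+1)H_{0i}+o(|H|),
\\
t^2\Box H_{00}&=a(a-1)H_{00}-2\textstyle\sum_iH_{ii}+o(|H|).
\end{align*}
The number $\mu=\max_{\alpha,\beta}\sup_\Omega t^{a+2}|H_{\alpha\beta}|$ is finite.
By Proposition \ref{repr} (ii), $H=E(\Box H)$ in $\Omega$. So \eqref{power} gives
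\[
\mu\le\frac{\max\{(a+1)(a+2),\ a(a-1)+6\}+o(1)}{(a+2)(a+3)}\,\mu\qquad(t_1\to\infty).
\]
The factor is smaller than $1$ for large $t_1$. Therefore $H=0$ in $\Omega$, which is the claim.

\medskip
Since $u^R\to\kappa t^{-a}$, Step 2 gives $u=\kappa(t+T)^{-a}$ in $\Omega$ for some $T\in\R$.
By Lemma \ref{uc} this holds for all $x$ and all $t>\max\{0,-T\}$.
The bound $u\le Ct^{-a}$ forces $T\ge0$. \qed

\subsection{Proof of Corollary \ref{cauchy}}

The listed data give the solutions \eqref{ode}.
Conversely, let $u$ be a solution as in the statement.
By Theorem \ref{main1} it suffices to prove \eqref{tempered} with $q=4$;
continuity at $t=0$ then excludes $T=0$.

Let $R\ge2$ and $\Omega=\{t\ge0,\ |x|+t\le2R\}$. The constants below do not depend on $R$.
In $\Omega$ we have $u=u^0+E^*(\mathbf 1_\Omega|u|^p)$,
where $u^0$ is the free wave with data $(f,g)$.
The energy and Sobolev inequalities give $\|u^0\|_{L^4(\Omega)}\le R^C$.
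Let $e(t)$ be the $H^1\times L^2$-norm of $(u,\pa_tu)$ on the section of $\Omega$ at time $t$.
The same inequalities give $e(t)\le Ce(0)+C\int_0^te(s)^p\,ds$ for $t\le1$.
So there is $T_0=R^{-C}$ such that the $L^4$-norm of $u$ and the $L^{4/3}$-norm of $|u|^p$
on $\Omega\cap\{t\le T_0\}$ are bounded by a power of $R$.

Put $T_j=2^jT_0$ and
\[
N_j=\sup_{x_0\in\R^3}\|u\|_{L^4(\Omega\cap\{|x-x_0|\le T_j,\ T_j\le t\le2T_j\})} .
\]
Since $2(p-1)\le p$, Lemma \ref{capacity} and scaling show that $|u|^{p-1}$ has $L^2$-norm
at most $C$ on every cylinder $\{|x-x_0|\le3T,\ T\le t\le2T\}$.

We apply \eqref{str} for $E^*$, with $\gamma=1/2$, on the backward cone
$\Omega\cap\{|x-x_0|+t\le3T_j\}$.
For $i<j$, its part with $T_i\le t\le2T_i$ is covered by $C8^{j-i}$ cylinders of size $T_i$.
There $\||u|^p\|_{L^{4/3}}\le C8^{j-i}N_i$.
We divide $[T_j,2T_j]$ into a bounded number of intervals on which $|u|^{p-1}$ has small $L^2$-norm,
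and absorb the contribution of each interval in turn. This gives
\[
N_j\le R^C+C\sum_{i<j}8^{j-i}N_i,
\]
and hence $N_j\le C^jR^C$.
Only indices $j\le C\log R$ occur in $\Omega$, and the number of cylinders needed to cover
$\Omega\cap\{t\ge T_0\}$ is bounded by a power of $R$.
Therefore $\|u\|_{L^4(\Omega)}\le R^C$, which is \eqref{tempered}. \qed

\end{document}
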